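\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand*{\avint}{\mathop{\ooalign{$\int$\cr$-$}}\nolimits}
\newcommand{\ot}{\Omega_T}
\newcommand{\io}{\int_\Omega}
\newcommand{\mnp}{(m\cdot\nabla p)}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title[A short proof of partial regularity]{A short proof of partial regularity for a PDE system with cubic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Xu proved that in space dimension $N\le 3$ the Hu--Cai model of biological transport networks has a weak solution whose singular set has parabolic Hausdorff dimension at most $N$. We give a short direct proof. It rests on two local energy inequalities, a mean value formula, and Nash's inequality. It needs no blow-up argument, no Calder\'on--Zygmund theory, and no weighted estimates for higher integrability. It applies to every weak solution and in every space dimension.
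\end{abstract}
\maketitle

\section{Introduction}

Fix a bounded domain $\Omega\subset\mathbb{R}^N$ and a time $T>0$, and write $\ot=\Omega\times(0,T)$. We consider the problem
\begin{align}
-\dv\left[(I+m\otimes m)\nabla p\right]&=S(x)&&\text{in }\ot,\label{e1}\\
\partial_tm-D^2\Delta m-E^2\mnp\nabla p+|m|^{2(\gamma-1)}m&=0&&\text{in }\ot,\label{e2}\\
p=0,\quad m&=0&&\text{on }\partial\Omega\times(0,T),\label{e3}\\
m(\cdot,0)&=m_0&&\text{in }\Omega,\label{e4}
\end{align}
under the following standing assumptions:
\begin{enumerate}
\item[(H1)] $S\in L^q(\Omega)$ with $q>\frac N2$ (and $q\ge1$ if $N=1$);
\item[(H2)] $D>0$, $E>0$, $\gamma>\frac12$;
\item[(H3)] $m_0\in\big(W^{1,2}_0(\Omega)\cap L^{2\gamma}(\Omega)\big)^N$.
\end{enumerate}
The model is due to Hu and Cai \cite{HC}. The scalar $p$ is the pressure in a transport network and the vector $m$ is its conductance. Haskovec, Markowich, and Perthame \cite{HMP} constructed weak solutions for $\gamma\ge1$, and together with Schlottbom \cite{HMPS} they covered the remaining exponents. Regularity is difficult because the coefficients of \eqref{e1} are not known to be bounded, and the cubic term in \eqref{e2} is only known to be integrable.

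A point of $\ot$ is \emph{regular} if $m$ is H\"older continuous near it, and \emph{singular} otherwise. Liu and Xu \cite{LX} showed that for $N\le3$ the singular set has parabolic Hausdorff dimension at most $N$. Their argument builds on Xu's work \cite{X1} on systems of thermistor type. Xu later found other sufficient conditions for regularity when $N\le 3$ \cite{X2}, and proved that there are no singular points when $N=2$ \cite{X3}. We know of no other proof of the dimension bound for $N=3$, and of no such bound for $N\ge4$.

\medskip
\noindent{\bf Definition.} As in \cite{LX}, we call $(m,p)$ a weak solution of \eqref{e1}--\eqref{e4} when
\begin{enumerate}
\item[(D1)] $m\in L^\infty\big(0,T;(W^{1,2}_0(\Omega)\cap L^{2\gamma}(\Omega))^N\big)$, $\partial_tm\in L^2(\ot)^N$, $p\in L^\infty(0,T;W^{1,2}_0(\Omega))$, and $m\cdot\nabla p\in L^\infty(0,T;L^2(\Omega))$;
\item[(D2)] $m$, as an element of $C([0,T];L^2(\Omega)^N)$, takes the value $m_0$ at $t=0$;
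\item[(D3)] \eqref{e1} and \eqref{e2} hold as identities between distributions.
\end{enumerate}

\begin{thm}\label{main}
Assume \textup{(H1)--(H3)}, and let $N\ge1$. Then \eqref{e1}--\eqref{e4} has a weak solution, and the singular set $\mathbb S$ of every weak solution satisfies
$$\mathcal P^{N+\varepsilon}(\mathbb S)=0\quad\text{for all }\varepsilon>0.$$
\end{thm}

The case $N\le3$ contains Theorem 1.1 of \cite{LX}. Here, for $z=(y,\tau)$, we put
$$I_r(\tau)=(\tau-\tfrac12r^2,\tau+\tfrac12r^2),\qquad Q_r(z)=B_r(y)\times I_r(\tau),$$
and the parabolic Hausdorff measure is
$$\mathcal P^d(Z)=\lim_{\delta\to0}\ \inf\Big\{\sum_jr_j^d:\ Z\subset\bigcup_jQ_{r_j}(z_j),\ r_j<\delta\Big\}.$$

We start from two global facts.

\begin{prop}\label{pglob}
A weak solution exists, and every weak solution has $p\in L^\infty(\ot)$.
\end{prop}

Neither fact is new in substance; see \cite{HMP,HMPS} for the first and \cite{LX} for the second. We include proofs because the existence theorems in \cite{HMP,HMPS} are stated for $S\in L^2(\Omega)$ and smooth domains.

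Now fix a weak solution, and set
$$e=|\nabla p|^2+\mnp^2,\qquad \beta=2-\frac Nq,\qquad s=1+\frac2N,\qquad\kappa=1-\frac1s=\frac2{N+2}.$$
For $Q_r(z)\subset\ot$, let $m_{z,r}$ be the mean of $m$ over $Q_r(z)$. Our scaled energies are
\begin{align*}
X_r(z)&=\bigg(\avint_{I_r(\tau)}\Big(\avint_{B_r(y)}|m-m_{z,r}|^2dx\Big)^sdt\bigg)^{1/s},\\
Y_r(z)&=\bigg(\avint_{I_r(\tau)}\Big(r^2\avint_{B_r(y)}e\,dx\Big)^sdt\bigg)^{1/s}.
\end{align*}
Both are finite by (D1). For $\rho\le r$, H\"older's inequality in $t$ gives
\begin{equation}\label{means}
\avint_{Q_\rho(z)}|m-m_{z,\rho}|^2+|m_{z,\rho}-m_{z,r}|^2=\avint_{Q_\rho(z)}|m-m_{z,r}|^2\le\Big(\frac r\rho\Big)^{N+2}X_r(z).
\end{equation}
The main step is the following pair of inequalities, which assume no smallness.

\begin{prop}\label{pdecay}
Suppose that $Q_r(z)\subset\ot$, $r\le1$, and $|m_{z,r}|\le M$. Then for $0<\theta\le\frac18$ we have, at the point $z$,
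\begin{align}
Y_{\theta r}&\le c\,\theta^{2\kappa}Y_r+c_\theta\big(X_r+r^\beta\big),\label{Y}\\
X_{\theta r}&\le c\,\theta^2X_r+c_\theta\big(X_r+Y_r+r^\beta\big)^{1+\kappa}.\label{X}
\end{align}
The constant $c$ depends only on $M$, $\|p\|_\infty$, and the data, while $c_\theta$ also depends on $\theta$.
\end{prop}

The scheme of proving decay of scaled energies, with the coefficients of \eqref{e1} frozen at $m_{z,r}$, is that of \cite{LX}. We depart from it in two ways. First, the oscillation of the pressure is measured in \cite{LX} by a supremum in time. That choice calls for continuity of $p$ in time and for a delicate higher integrability estimate, which is where $N\le3$ is used. We take an $L^s$ mean in time instead. Shrinking the time interval then costs a factor $\theta^{-2/s}$, and spatial regularity gains $\theta^2$, so any $s>1$ gives decay. Second, the $L^1$ norm of the whole nonlinearity in \eqref{e2} is bounded by the scaled energies, which are \emph{quadratic} in the solution. Nash's inequality turns this into the superlinear term in \eqref{X}, and it dictates our value of $s$.

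Proposition \ref{pdecay} yields a regularity criterion by the classical iteration (cf.\ \cite{G}). We use the parabolic form of Campanato's theorem \cite{DP}: if $\alpha\in(0,1)$ and $\avint_{Q_\rho(z)}|m-m_{z,\rho}|^2\le C\rho^{2\alpha}$ for all $z$ in an open set $O$ and all $\rho\le\rho_0$, then $m$ is locally H\"older continuous in $O$.

\begin{cor}\label{crit}
A point $z_0\in\ot$ is regular if
\begin{equation}\label{good}
\limsup_{r\to0}|m_{z_0,r}|<\infty\quad\text{and}\quad\lim_{r\to0}X_r(z_0)=0.
\end{equation}
\end{cor}

\begin{proof}
Use Proposition \ref{pdecay} with $M=2+\limsup_{r\to0}|m_{z_0,r}|$. Fix $\theta\le\frac18$ with $c\,\theta^{2\kappa}\le\frac14$ and $\theta^\beta\le\frac14$. Put $\eta=(1+4c_\theta)^{-1}$ and $W_r=X_r+r^\beta+\eta Y_r$. By \eqref{Y} and \eqref{X},
$$W_{\theta r}\le\tfrac12W_r+c_\theta(W_r/\eta)^{1+\kappa}\quad\text{whenever }|m_{z,r}|\le M.$$
Choose $\delta\in(0,1)$ so that $c_\theta\eta^{-1-\kappa}\delta^\kappa\le\frac14$ and $\theta^{-N-2}\sum_{k\ge0}\big((\frac34)^k\delta\big)^{1/2}\le1$. By \eqref{means}, $|m_{z,\theta r}-m_{z,r}|\le\theta^{-N-2}W_r^{1/2}$. Induction on $k$ therefore shows that
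\begin{equation}\label{small}
|m_{z,r}|<M-1,\qquad W_r(z)<\delta
\end{equation}
implies
\begin{equation}\label{iter}
|m_{z,\theta^kr}|\le M,\qquad W_{\theta^kr}(z)\le(\tfrac34)^k\delta\qquad\text{for all }k\ge0.
\end{equation}

At $z_0$, \eqref{Y} and \eqref{good} give $Y_{\theta r}\le\frac14Y_r+o(1)$ as $r\to0$. Hence $Y_{\theta^kr_0}(z_0)\to0$ as $k\to\infty$ for any small $r_0$, and so \eqref{small} holds at $z_0$ for some $r$ with $\overline{Q_r(z_0)}\subset\ot$. For this fixed $r$, both $m_{z,r}$ and $W_r(z)$ are continuous in $z$, by (D1) and dominated convergence. Thus \eqref{small} and \eqref{iter} hold for all $z$ in a neighborhood of $z_0$. For such $z$ and $\theta^{k+1}r<\rho\le\theta^kr$, \eqref{means} gives
$$\avint_{Q_\rho(z)}|m-m_{z,\rho}|^2\le\theta^{-N-2}(\tfrac34)^k\le C\rho^{2\alpha},\qquad\text{where }\theta^{2\alpha}=\tfrac34.$$
Campanato's theorem completes the proof.
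\end{proof}

The criterion involves $m$ alone, so the set where it fails is easy to estimate.

\begin{prop}\label{psize}
For each $\varepsilon>0$, the points $z_0\in\ot$ at which \eqref{good} fails form a set of $\mathcal P^{N+\varepsilon}$ measure zero.
\end{prop}

Theorem \ref{main} follows from Proposition \ref{pglob}, Corollary \ref{crit}, and Proposition \ref{psize}. Section 2 contains the background material, including Proposition \ref{pglob}. The partial regularity argument resumes in Section 3, with the local energy inequalities and Proposition \ref{psize}. It ends in Section 4 with Proposition \ref{pdecay}.

\section{Global estimates}

By (H1) and the Sobolev embedding, $S\in W^{-1,2}(\Omega)$. Since $m$ may be unbounded, we first check that the natural test functions are allowed in \eqref{e1}. The tool is the commutator estimate of DiPerna and Lions \cite{DL}.

\begin{lem}\label{test}
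Let $m\in W^{1,2}_0(\Omega)^N$ and $H_m=\{u\in W^{1,2}_0(\Omega):m\cdot\nabla u\in L^2(\Omega)\}$. If $p\in H_m$ is a distributional solution of \eqref{e1} in $\Omega$, then
\begin{equation}\label{weak}
\io\big[\nabla p\cdot\nabla u+\mnp(m\cdot\nabla u)\big]dx=\io Su\,dx\qquad\text{for all }u\in H_m.
\end{equation}
\end{lem}

\begin{proof}
By weak convergence, \eqref{weak} passes from a sequence $u_j$ to its $L^2$ limit, provided that $\nabla u_j$ and $m\cdot\nabla u_j$ are bounded in $L^2$. We use this three times.

If $u\in H_m$ is bounded and has compact support, take $u_j=u*\omega_j$ with standard mollifiers $\omega_j$. Then
$$m\cdot\nabla u_j=(m\cdot\nabla u+u\dv m)*\omega_j+\int\big(m(\cdot)-m(\cdot-\zeta)\big)\cdot\nabla\omega_j(\zeta)\,u(\cdot-\zeta)\,d\zeta,$$
so $\|m\cdot\nabla u_j\|_2\le\|m\cdot\nabla u\|_2+c\|u\|_\infty\|\nabla m\|_2$.

If $u\in H_m$ is only bounded, let $\mu=|u|+|m|$ and choose $\psi_j\in C_c^\infty(\Omega)$ tending to $\mu$ in $W^{1,2}$ and a.e. The cut-offs $\eta_j=\min\{1,|\psi_j|/(\mu+1/j)\}$ have compact support and tend to $1$ a.e.\ on $\{\mu>0\}$. They satisfy $\mu|\nabla\eta_j|\le|\nabla\psi_j|+|\nabla\mu|$, so $u_j=\eta_ju$ will do.

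For general $u\in H_m$, take $u_j=\max\{-j,\min\{u,j\}\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pglob}]
\emph{Boundedness.} We follow Stampacchia. For $N=1$ the claim is contained in (D1). For $N\ge2$, let $q'$ be the conjugate exponent of $q$. By (H1) there is $\sigma\in(2q',\infty)$ with $W^{1,2}_0(\Omega)\subset L^\sigma(\Omega)$. For a.e.\ $t$, take $u=(|p|-k)^+\operatorname{sign}p$ in \eqref{weak}, and write $A_k=\{|p(\cdot,t)|>k\}$. This gives
$$\|u\|_\sigma^2\le c\|\nabla u\|_2^2\le c\|S\|_q\|u\|_\sigma|A_k|^{1/q'-1/\sigma}.$$
Hence $|A_l|\le c(l-k)^{-\sigma}|A_k|^{\sigma/q'-1}$ for $l>k\ge0$. As $\sigma/q'-1>1$, this recursion forces $|A_k|=0$ for some $k$ depending only on $c,\sigma,q,|\Omega|$ \cite[Ch.~II, Lemma B.1]{KS}.

\emph{Existence.} We apply Galerkin's method to the gradient flow structure used in \cite{HMP}. Take finite-dimensional spaces $V_1\subset V_2\subset\cdots$ in $C_c^\infty(\Omega)^N$ whose union is dense there in the $C^1$ norm. Take $m_{0,n}\in V_n$ tending to $m_0$ in $W^{1,2}\cap L^{2\gamma}$. For $m\in V_n$, the Lax--Milgram theorem gives a unique solution $p\in W^{1,2}_0(\Omega)$ of \eqref{e1}, which depends smoothly on $m$. It satisfies
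$$J(m):=\io Sp\,dx=\io\big[|\nabla p|^2+\mnp^2\big]dx\le c,$$
with $c$ independent of $m$ and $n$. Differentiating \eqref{weak} in $m$ and then setting $u=p$ gives $J'(m)\varphi=-2\io\mnp(\varphi\cdot\nabla p)\,dx$. So the Galerkin system for \eqref{e2} is the $L^2$ gradient flow in $V_n$ of the $C^1$ function
$$\mathcal E(m)=\io\Big(\frac{D^2}2|\nabla m|^2+\frac1{2\gamma}|m|^{2\gamma}\Big)dx+\frac{E^2}2J(m).$$
Peano's theorem provides a solution $m_n$ starting from $m_{0,n}$, with pressure $p_n$. It extends to $[0,T]$ because
$$\int_0^t\|\partial_tm_n\|_2^2\,dt'+\mathcal E(m_n(t))=\mathcal E(m_{0,n})\le c.$$
Thus $(m_n,p_n)$ is bounded in the norms of (D1). By the Rellich and Arzel\`a--Ascoli theorems, a subsequence of $m_n$ converges to some $m$ in $C([0,T];L^2(\Omega)^N)$ and a.e.

Fix $t$. Along any subsequence on which $p_n(t)$ has a weak limit $p(t)$ in $W^{1,2}_0(\Omega)$, we have $m_n\cdot\nabla p_n\rightharpoonup m\cdot\nabla p$ in $L^2(\Omega)$. Hence $p(t)\in H_{m(t)}$ solves \eqref{e1}. By Lemma \ref{test} such a solution is unique, so the whole sequence converges. The lemma also gives
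$$\io\big[|\nabla p_n|^2+(m_n\cdot\nabla p_n)^2\big]dx=\io Sp_n\,dx\to\io Sp\,dx=\io\big[|\nabla p|^2+\mnp^2\big]dx.$$
Therefore $\nabla p_n$ and $m_n\cdot\nabla p_n$ converge strongly in $L^2(\Omega)$ for every $t$. By dominated convergence in $t$, the cubic term converges in $L^1(\ot)$. So does $|m_n|^{2(\gamma-1)}m_n$, which converges a.e.\ and is bounded in $L^{2\gamma/(2\gamma-1)}(\ot)$. Passing to the limit in the Galerkin system, we find that $(m,p)$ is a weak solution.
\end{proof}

\section{Local estimates}

Let $Q_r(z)\subset\ot$ with $r\le1$ and $z=(y,\tau)$, and put $a=m_{z,r}$. We replace $m$ and $p$ by $m(y+rx,\tau+r^2t)$ and $p(y+rx,\tau+r^2t)$, keep their names, and form $e$ from the new functions. The sets $B_\rho$, $I_\rho$, $Q_\rho$ are centered at the origin; note that $|I_1|=1$. With $w=m-a$, the system in $Q_1$ reads
\begin{align}
-\dv\big[\nabla p+\mnp m\big]&=f:=r^2S(y+rx),\label{s1}\\
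\partial_tw-D^2\Delta w&=F:=E^2\mnp\nabla p-r^2|m|^{2(\gamma-1)}m.\label{s2}
\end{align}
H\"older's inequality gives $\|f\|_{L^1(B_1)}\le cr^\beta$. Write
$$\cX(t)=\avint_{B_1}|w|^2dx,\qquad\cY_\rho(t)=\rho^2\avint_{B_\rho}e\,dx,\qquad\Phi=X_r+Y_r+r^\beta,$$
where $X_r,Y_r$ still denote the energies of the original solution at $z$. Then
$$X_r=\|\cX\|_{L^s(I_1)},\qquad Y_{\rho r}=\rho^{-2/s}\|\cY_\rho\|_{L^s(I_\rho)}.$$

The next lemma is a variant of the local energy inequalities in \cite[Section 3]{LX}. Its constants are of the kind described in Proposition \ref{pdecay}.

\begin{lem}\label{cacc}
Let $|a|\le M$ and $0<\theta\le\frac18$. Then
\begin{gather}
\cY_\theta(t)\le c\min_{b\in\mathbb R}\avint_{B_{2\theta}}(p-b)^2dx+c_\theta\big(\cX(t)+r^\beta\big)\quad\text{for a.e.\ }t\in I_1,\label{cp}\\
\int_{Q_{1/2}}\big(|\nabla w|^2+|F|\big)dx\,dt\le c\,\Phi.\label{cm}
\end{gather}
\end{lem}

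\begin{proof}
The minimum in \eqref{cp} is attained at the mean $b$ of $p(\cdot,t)$ over $B_{2\theta}$, and $|p-b|\le2\|p\|_\infty$. Take $\xi\in C_c^\infty(B_{2\theta})$ with $0\le\xi\le1$, $\xi=1$ on $B_\theta$, and $|\nabla\xi|\le c/\theta$. By Lemma \ref{test} we may test \eqref{s1} with $\xi^2(p-b)$. Young's inequality then gives
$$\int_{B_\theta}e\,dx\le\frac c{\theta^2}\int_{B_{2\theta}}(1+|m|^2)(p-b)^2dx+cr^\beta.$$
Since $|m|^2(p-b)^2\le2M^2(p-b)^2+8\|p\|_\infty^2|w|^2$, we obtain \eqref{cp}.

For \eqref{cm}, the sign of the relaxation term gives the pointwise bound
\begin{equation}\label{sign}
|F|+F\cdot w\le E^2(2+M)\,e+r^2|m|^{2\gamma-1}(1+M-|m|)\le c\,(e+r^2).
\end{equation}
Take $\xi\in C_c^\infty(Q_1)$ with $\xi=1$ on $Q_{1/2}$, and test \eqref{s2} with $\xi^2w$. To justify this, note that $F$ and $F\cdot w$ are integrable by (D1). Hence we may test with the bounded function $\xi^2w\min\{1,l/|w|\}$ for a.e.\ $t$ and let $l\to\infty$. The result is
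$$\frac{D^2}2\int_{Q_1}\xi^2|\nabla w|^2\le c\int_{Q_1}|w|^2+\int_{Q_1}\xi^2F\cdot w.$$
Now \eqref{sign} yields
$$\int_{Q_{1/2}}\big(|\nabla w|^2+|F|\big)\le c\int_{Q_1}\big(|w|^2+e+r^2\big)\le c\,\Phi.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{psize}]
In the rescaled variables, let $\bar m(x)=\int_{I_1}m(x,t)\,dt$. Its mean over $B_1$ is $a$. For every $t\in I_1$, Poincar\'e's inequality gives
$$\|m(t)-a\|_{L^2(B_1)}\le\|m(t)-\bar m\|_{L^2(B_1)}+\|\bar m-a\|_{L^2(B_1)}\le\|\partial_tm\|_{L^2(Q_1)}+c(N)\|\nabla m\|_{L^2(Q_1)}.$$
In the original variables, and for $r\le1$, this implies
\begin{equation}\label{poin}
X_r(z)\le c(N)\,r^{-N}\int_{Q_r(z)}g,\qquad g:=|\nabla m|^2+|\partial_tm|^2\in L^1(\ot).
\end{equation}
Let $Z$ be the set of $z\in\ot$ with $\limsup_{r\to0}r^{-N-\varepsilon}\int_{Q_r(z)}g=\infty$. If $z\notin Z$, then $X_r(z)\le Cr^\varepsilon$ for small $r$ by \eqref{poin}. By \eqref{means}, it follows that $|m_{z,\rho}-m_{z,r}|\le Cr^{\varepsilon/2}$ for $r/2\le\rho\le r$. Summing over dyadic radii shows that $m_{z,r}$ stays bounded as $r\to0$. So \eqref{good} holds outside $Z$.

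It remains to apply the usual covering argument (cf.\ \cite{CKN}). The cylinders $Q_r(z)$ are the balls of the metric $\max\{|x-y|,\sqrt{2|t-\tau|}\}$. Given $\delta>0$, Vitali's lemma provides disjoint cylinders $Q_{r_j}(z_j)\subset\ot$ with $r_j<\delta$ and $r_j^{N+\varepsilon}\le\delta\int_{Q_{r_j}(z_j)}g$, such that the $Q_{5r_j}(z_j)$ cover $Z$. Then $\sum_j(5r_j)^{N+\varepsilon}\le5^{N+\varepsilon}\delta\|g\|_1$. Letting $\delta\to0$ gives $\mathcal P^{N+\varepsilon}(Z)=0$.
\end{proof}

\section{Proof of Proposition \ref{pdecay}}

We keep the rescaled setting of Section 3, with $|a|\le M$. Both inequalities come from one classical mean value formula. Let $L$ be an operator with constant coefficients and a fundamental solution $\Gamma$ that is smooth away from the origin. Let $\chi$ be a smooth cut-off function with $0\le\chi\le1$ that equals $1$ near the origin. Put $K=\chi\Gamma$. Then $LK=\delta_0-k$, where $k$ is smooth and supported in $\operatorname{supp}\chi$. Consequently
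\begin{equation}\label{mv}
u=h+v,\qquad h=k*u,\qquad v=K*Lu,
\end{equation}
wherever these convolutions involve only points in the domain of $u$.

\begin{proof}[Proof of \eqref{Y}]
Fix a time $t\in I_1$ at which \eqref{s1} and \eqref{cp} hold and $|p(\cdot,t)|\le\|p\|_\infty$. Let $A=I+a\otimes a$ and $L=-\dv(A\nabla\,\cdot\,)$. Equation \eqref{s1} becomes
$$Lp=f+\dv G,\qquad G=\mnp w+(w\cdot\nabla p)a.$$
Since $|G|\le(1+M)|w|e^{1/2}$, we have $\|G\|_{L^1(B_1)}\le c(\cX\cY_1)^{1/2}$.

Apply \eqref{mv} to $p$ on $B_{1/4}$, with $\chi\in C_c^\infty(B_{1/4})$. Here $\Gamma(x)=(\det A)^{-1/2}\Gamma_0(A^{-1/2}x)$, where $\Gamma_0$ is the fundamental solution of $-\Delta$. The eigenvalues of $A$ lie in $[1,1+M^2]$, so $\|K\|_{W^{1,1}}+\|k\|_\infty\le c$. On $B_{1/4}$ we therefore have
$$|\nabla h|^2=|k*\nabla p|^2\le c\,\cY_1,\qquad|v|\le|p|+|k*p|\le c.$$
The second bound, together with $v=K*f+\sum_i\partial_iK*G_i$, gives
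$$\int_{B_{1/4}}v^2dx\le c\int_{B_{1/4}}|v|\,dx\le c\big(r^\beta+(\cX\cY_1)^{1/2}\big).$$
Take $b=h(0)$ in \eqref{cp} and use Young's inequality:
$$\cY_\theta\le c\,\theta^2\cY_1+c_\theta\big((\cX\cY_1)^{1/2}+\cX+r^\beta\big)\le c\,\theta^2\cY_1+c_\theta\big(\cX+r^\beta\big).$$
Finally, take the $L^s(I_\theta)$ norm and multiply by $\theta^{-2/s}$. As $2-\frac2s=2\kappa$, this is \eqref{Y}.
\end{proof}

\begin{proof}[Proof of \eqref{X}]
Apply \eqref{mv} to $w$ on $Q_{1/4}$, with $L=\partial_t-D^2\Delta$, the heat kernel $\Gamma$, and $\chi\in C_c^\infty(Q_{1/4})$. The convolutions involve only points of $Q_{1/2}$. For $h=k*w$ we have
\begin{equation}\label{h}
\sup_{Q_{1/4}}\big(|h|+|\nabla h|+|\partial_th|\big)^2\le c\int_{Q_1}|w|^2\le cX_r.
\end{equation}
We estimate $v$ in two ways. Since $v=w-h$, \eqref{cm} and \eqref{h} give
$$\int_{I_{1/4}}\|v(t)\|_{W^{1,2}(B_{1/4})}^2dt\le c\,\Phi.$$
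Since $v=K*F$ and $\|K(\cdot,t)\|_1\le1$ for all $t$, \eqref{cm} also gives
$$\|v(t)\|_{L^1(B_{1/4})}\le\int_{Q_{1/2}}|F|\le c\,\Phi\quad\text{for a.e.\ }t\in I_{1/4}.$$
Nash's inequality \cite{N} states that
$$\|v\|_2^{2+4/N}\le c\,\|v\|_{W^{1,2}}^2\|v\|_1^{4/N}$$
on $\mathbb R^N$. By extension, the same inequality holds on $B_{1/4}$. Integrate it over $I_{1/4}$ and recall that $2+\frac4N=2s$ and $1+\frac4N=(1+\kappa)s$. We get
\begin{equation}\label{v}
\bigg(\int_{I_{1/4}}\Big(\int_{B_{1/4}}|v|^2dx\Big)^sdt\bigg)^{1/s}\le c\,\Phi^{1+\kappa}.
\end{equation}

Put $b=a+h(0,0)$. By \eqref{h}, $|m-b|^2\le c\,\theta^2X_r+2|v|^2$ on $Q_\theta$. By the triangle and H\"older inequalities, the oscillation about the mean is at most twice the oscillation about $b$. Hence \eqref{v} yields
$$X_{\theta r}\le4\bigg(\avint_{I_\theta}\Big(\avint_{B_\theta}|m-b|^2dx\Big)^sdt\bigg)^{1/s}\le c\,\theta^2X_r+c_\theta\Phi^{1+\kappa}.$$
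This proves \eqref{X}, and with it Proposition \ref{pdecay} and Theorem \ref{main}.
\end{proof}

\end{document}
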